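\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}

\title{A Direct Proof of the Gilbert--Varshamov Characterization for Finite Groups}
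\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Best and Lubotzky proved that random codes in a family of finite groups are
good exactly when the family has uniform polynomial maximal-subgroup growth.
The hard direction of their theorem is imported from a chain of results
resting on the O'Nan--Scott theorem and on the subgroup structure of the
almost simple groups. We give a direct proof of the full theorem. A short
induction on a minimal normal subgroup replaces the theory of primitive
groups, and the maximal subgroups of simple groups are then counted without
being classified. The classification of finite simple groups is still used,
but only through the list of groups, their $2$-generation, and standard
numerical data.
\end{abstract}
\maketitle

\section{Introduction}

The columns of a generator matrix of a linear code form a tuple in
$\bbF_p^k$. The code has normalized distance at least $\delta$ when every
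hyperplane misses at least a $\delta$-fraction of this tuple. By the
Gilbert--Varshamov bound, a random tuple of length linear in $k$ achieves
this for any $\delta<1-1/p$. Chapman, Dinur, and Lubotzky \cite{CDL} replaced
$\bbF_p^k$ by an arbitrary group $G$. They attach to a tuple $\cA$ in $G$ its
\emph{detection probability}
\[
\delta(\cA;G):=\inf_{H\lneqq G}\left(1-\frac{|\cA\cap H|}{|\cA|}\right),
\]
with entries counted by multiplicity. Best and Lubotzky \cite{BL} determined
the families of finite groups in which random tuples still give good codes.
Our purpose is to simplify the proof of this result, which is
Theorem~\ref{thm:main} below. Let $\rk(G)$ denote the least size of a
generating set of $G$.

\begin{definition}[GV family]
Let $\cG=(G_i)_{i\geq1}$ be a sequence of nontrivial finite groups, and let
$0<\delta,\rho<1$. Let $\cA_i$ consist of $\lceil\rk(G_i)/\rho\rceil$
independent uniform elements of $G_i$. Then $\cG$ is
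\emph{$(\delta,\rho)$-GV} if
\[
\liminf_{i\to\infty}\bbP[\delta(\cA_i;G_i)\geq\delta]>0.
\]
\end{definition}

\subsection{Random codes in finite groups}

Let $m_s(G)$ count the maximal subgroups of index $s$ in $G$. The family
$\cG$ has \emph{uniform polynomial maximal-subgroup growth} (\emph{uniform
PMSG}) if some $A\geq0$ satisfies $m_s(G_i)\leq s^{A\rk(G_i)}$ for all
$s\geq2$ and all large $i$. Let $q(G)$ be the least index of a proper subgroup
of $G$, put $q_{\cG}:=\liminf_i q(G_i)$, and read $1/\infty$ as $0$.

\begin{theorem}[GV characterization, \cite{BL}]
\label{thm:main}
For a family $\cG$ of nontrivial finite groups, the following conditions are
equivalent.
\begin{enumerate}
\item $\cG$ is $(\delta,\rho)$-GV for some $0<\delta,\rho<1$.
\item $\cG$ has uniform PMSG.
\item For each $0<\delta<1-1/q_{\cG}$, the family $\cG$ is $(\delta,\rho)$-GV
for some $0<\rho<1$.
\end{enumerate}
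\end{theorem}

The implication $(2)\Rightarrow(3)$ is a union bound, here as in \cite{BL}.
The difficulty lies in $(1)\Rightarrow(2)$, which we obtain from one
inequality. Write $P_G(k)$ for the probability that $k$ independent uniform
elements generate $G$.

\begin{theorem}[Generation inequality]
\label{thm:generation}
There is an absolute constant $c$ such that, for every finite group $G$ and
all $k\geq1$ and $s\geq2$,
\[
P_G(k)\leq\exp\left(-\frac{m_s(G)}{s^{k+c}}\right).
\]
\end{theorem}

The key observation is the following. Suppose that $L$ is normal in $G$ and
that $X\leq G$ satisfies $XL=G$. Then a maximal subgroup $M$ containing $X$ can
be recovered from $X$ and \emph{any} proper subgroup of $L$ containing
$M\cap L$. So the structure of $M\cap L$ is irrelevant, and one only has to
count the maximal subgroups of $L$ itself.

\subsection{Relation to earlier work}

For $(1)\Rightarrow(2)$, Best and Lubotzky quote a lemma of Lucchini and
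Moscatiello \cite[Lemma~2.1]{LM}. This refines Lubotzky's quantitative form
\cite{Lub} of the theorem of Mann and Shalev \cite{MS}. That argument bounds
the number of cores of maximal subgroups by a second-moment estimate. It then
applies Pyber's bound on the number of core-free maximal subgroups
\cite[Theorem~1.3]{Lub}, which in turn depends on the structure of primitive
groups and on a count for almost simple groups. None of these results is used
here. Table~\ref{tab:comparison} shows what replaces them.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{lXX}
\toprule
Step & Earlier proof & Present proof\\
\midrule
Probability
& Independence of subgroups with distinct cores, and Chebyshev's inequality.
& Induction on $|G|$.\\
Reduction
& The O'Nan--Scott and Aschbacher--Scott theory \cite{AS}, including a count
of complements. It ends at almost simple groups.
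& Lemma~\ref{lem:recovery}. It ends at simple groups.\\
Simple groups
& Aschbacher's theorem \cite{Asc} and further results on the maximal subgroups
of almost simple groups.
& Lemmas~\ref{lem:crude} and~\ref{lem:balanced}, Clifford's theorem, and a
count of representations.\\
\bottomrule
\end{tabularx}
\smallskip
\caption{The ingredients of the implication $(1)\Rightarrow(2)$.}
\label{tab:comparison}
\end{table}

Like the earlier proof, ours depends on the classification of finite simple
groups. It also gives no good value for $c$, whereas \cite{Lub,LM} have small
explicit constants. The value of $c$ plays no role in Theorem~\ref{thm:main}.

Several ideas below are borrowed. Conditioning on the generation of a quotient
is due to Gasch\"utz \cite{Gas}, and maximal subgroups are counted along a
chief series in \cite{Lub,BEJ}. Counting the maximal subgroups of a simple
group through their socles goes back at least to \cite{Bab,KaL}, and the
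generators in Lemma~\ref{lem:crude} are in the spirit of \cite{AG82}.
Lemma~\ref{lem:balanced} is an analogue, for arbitrary matrices, of the
class-size bounds in \cite{LSh}. Our use of Clifford's theorem follows the
opening steps of \cite{Asc}, and irreducible simple subgroups are counted
through their representations in, for example, \cite{LPS}.

Section~\ref{sec:prelim} lists the quoted facts and proves two elementary
estimates. Section~\ref{sec:finite} derives Theorems~\ref{thm:main}
and~\ref{thm:generation} from a bound for simple groups, which is proved in
Section~\ref{sec:simple}.

\section{Preliminaries}
\label{sec:prelim}

All implied constants are absolute. We write $\cl(X)$ for the number of
conjugacy classes of a group $X$, and $n_\ell$ for the largest power of a prime
$\ell$ dividing $n$. By the classification, all but finitely many nonabelian
finite simple groups are alternating or of Lie type. Beyond textbook algebra,
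we use the following facts.

\begin{itemize}
\item[(F1)] A nonabelian finite simple group $S$ is $2$-generated
\cite{Ste,AG84}. Both $\Out(S)$ and the Schur multiplier of $S$ have order
$O(\log|S|)$ \cite[\S5.1]{KL}. At most two simple groups have any given order
\cite{KLST}.

\item[(F2)] A simple group $T$ of Lie type is an irreducible subgroup of
$\PGL(V)$, where $V=\bbF_q^D$ is the natural module if $T$ is classical, and a
nontrivial composition factor of the adjoint module, with $D\leq248$,
otherwise. If $T$ has a nontrivial complex representation of degree $s$, then
$|V|\leq s^{O(1)}$ \cite{LaS}. In particular, this holds if $T$ has a subgroup
of index $s>1$. For classical $T$ we also have $\cl(T)\leq(6q)^D$ \cite{LP}.

\item[(F3)] A classical $T$ is the image in $\PGL(V)$ of the derived group
$\Omega$ of the isometry group $I$ of a form on $V$, and $[I:\Omega]\leq q^2$.
The form is zero, symplectic, hermitian, or quadratic. In the last three cases
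the associated sesquilinear form $\beta$ is nondegenerate, and there is a
totally singular subspace of dimension at least $D/2-1$. By Witt's theorem,
every isometry between subspaces extends to an element of $I$. Subspaces have
$O(D^2)$ isometry types, so they form $O(D^2q^2)$ orbits under $T$. See
\cite[Chapter~2]{KL}.

\item[(F4)] By Bochert's theorem, a primitive subgroup of $\Sym(m)$ not
containing $\Alt(m)$ has index at least $\lfloor(m+1)/2\rfloor!$
\cite[Theorem~14.2]{Wie}.
\end{itemize}

The first estimate takes the place of the entropy calculations in \cite{BL}.

\begin{lemma}[Binomial tail]
\label{lem:tail}
Let $b\geq2$ and $0<\delta<1-1/b$. There is $0<\gamma<1$ such that
\[
\bbP[\operatorname{Bin}(n,1/s)>(1-\delta)n]\leq s^{-\gamma n}
\qquad\text{for all $n\geq1$ and $s\geq b$.}
\]
\end{lemma}

\begin{proof}
Take $0<\theta<1$ so small that $\gamma:=\theta(1-\delta-b^{\theta-1})$ is
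positive. Since $s^\theta-1\leq\theta s^\theta\ln s$, a variable
$X\sim\operatorname{Bin}(n,1/s)$ satisfies
\[
\mathbb E[s^{\theta X}]=\left(1+\frac{s^\theta-1}{s}\right)^n
\leq s^{\theta b^{\theta-1}n}.
\]
Now apply Markov's inequality.
\end{proof}

The second says that a linear group has small Sylow subgroups away from its
characteristic. Recall that $(m!)_\ell\leq\ell^{m/(\ell-1)}\leq2^m$.

\begin{lemma}[Sylow bounds]
\label{lem:sylow}
Let $\ell$ be a prime not dividing $q$. Then $|\GL_D(q)|_\ell\leq q^{3D}$, and
elementary abelian $\ell$-subgroups of $\PGL_D(q)$ have rank at most $2D$.
\end{lemma}

\begin{proof}
Let $e$ be the order of $q^2$ modulo $\ell$. Lifting the exponent gives
$(q^{2ej}-1)_\ell=(q^{2e}-1)_\ell\,j_\ell$. Hence
$|\GL_D(q)|_\ell\leq|\GL_D(q^2)|_\ell\leq q^{2D}(D!)_\ell\leq q^{3D}$.

On an elementary abelian $\ell$-subgroup of rank $r$, commutators of lifts
define an alternating form. It has a totally isotropic subgroup of rank at
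least $r/2$. The preimage of that subgroup in $\GL_D(q)$ is abelian of order
prime to $q$, so it is diagonalizable over $\overline{\bbF}_q$ and is generated
by $D$ elements. Thus $r/2\leq D$.
\end{proof}

\section{Random Codes in Finite Groups}
\label{sec:finite}

We need the following weak form of a result of Mann and Shalev \cite{MS}. It is
proved from (F1)--(F4) in Section~\ref{sec:simple}.

\begin{proposition}[Simple groups]
\label{prop:simple}
Every nonabelian finite simple group $T$ satisfies $m_s(T)\leq s^{O(1)}$.
\end{proposition}

The next lemma is the whole passage from simple groups to arbitrary ones.

\begin{lemma}[Recovering a maximal subgroup]
\label{lem:recovery}
There is an absolute constant $c$ with the following property. If $L$ is a
minimal normal subgroup of a finite group $G$ and $X\leq G$ satisfies $XL=G$,
then $X$ lies in at most $s^c$ maximal subgroups of index $s$.
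\end{lemma}

\begin{proof}
Let $M$ be such a maximal subgroup and put $Y:=M\cap L$. Then $M=XY$ and
$[L:Y]=s$. Choose a maximal subgroup $R$ of $L$ containing $Y$, and put
$Y':=\bigcap_{x\in X}R^x$. As $X$ normalizes $Y$, we have $Y\leq Y'$. So $XY'$
is a subgroup containing $M$. It is proper, because
$XY'\cap L=(X\cap L)Y'=Y'\neq L$. Therefore
\[
M=X\bigcap_{x\in X}R^x,
\]
and it suffices to count the maximal subgroups $R$ of index at most $s$ in $L$.

If $L$ is abelian, then $Y$ is normal in $XL=G$, so $Y=1$. Thus $L$ is
elementary abelian of order $s$, and it has fewer than $s$ maximal subgroups.

Otherwise $L=T^t$ with $T$ nonabelian simple. Being minimal normal and not
contained in $M$, the group $L$ acts faithfully on $G/M$. So $|T|^t$ divides
$s!$, and $t\leq s$. If some coordinate projection of $R$ is proper, then $R$
is the preimage of a maximal subgroup of $T$ under that projection. If not, take
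the least $j$ for which $R$ does not map onto the product of the first $j$
factors. By Goursat's lemma, the image is the graph of an epimorphism
$T^{j-1}\to T$, and such a map factors through a single coordinate. Then
$R=\{y:y_j=\alpha(y_i)\}$ for some $i<j$ and $\alpha\in\Aut(T)$. In this case
$|T|=[L:R]\leq s$, so $|\Aut(T)|\leq s^2$ by $2$-generation. By
Proposition~\ref{prop:simple}, the number of choices for $R$ is at most
\[
t\sum_{u\leq s}m_u(T)+t^2s^2\leq s^{O(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
We use induction on $|G|$, the case $G=1$ being clear. Let $L$ be a minimal
normal subgroup. Exactly $d:=m_s(G)-m_s(G/L)$ maximal subgroups of index $s$
do not contain $L$. Let $X$ be generated by $k$ independent uniform elements
of $G$, and let $E$ be the event $XL=G$, so that $\bbP[E]=P_{G/L}(k)$.

Each of the $d$ subgroups $M$ maps onto $G/L$, so uniform elements of $M$ have
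uniform images. Hence
\[
\bbP[E\text{ and }X\leq M]=s^{-k}\,\bbP[E].
\]
By Lemma~\ref{lem:recovery}, at most $s^c$ of these $d$ events occur at once.
Their union therefore has probability at least $ds^{-k-c}\,\bbP[E]$. The event
$X=G$ lies in $E$ and avoids this union, so
\[
P_G(k)\leq P_{G/L}(k)\bigl(1-ds^{-k-c}\bigr)
\leq P_{G/L}(k)\exp\bigl(-ds^{-k-c}\bigr).
\]
The induction hypothesis for $G/L$ completes the proof.
\end{proof}

The characterization now follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $r_i:=\rk(G_i)\geq1$ and $n_i:=\lceil r_i/\rho\rceil$.

Assume (1). A tuple with positive detection probability generates the group, so
there is $0<\lambda<1$ with $P_{G_i}(n_i)\geq\lambda$ for all large $i$. For
these $i$ and all $s\geq2$, Theorem~\ref{thm:generation} gives
\[
m_s(G_i)\leq s^{n_i+c}\ln(1/\lambda)\leq s^{Ar_i},
\qquad A:=1/\rho+1+c+\log_2(1/\lambda).
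\]
This is (2).

Assume (2), with constant $A$, and let $0<\delta<1-1/q_{\cG}$. Choose an
integer $b$ with $2\leq b\leq q_{\cG}$ and $\delta<1-1/b$. Then $q(G_i)\geq b$
for all large $i$. Take $\gamma$ from Lemma~\ref{lem:tail} and put
$\rho:=\gamma/(A+2)$. If $\delta(\cA_i;G_i)<\delta$, then some maximal subgroup
contains more than $(1-\delta)n_i$ entries of $\cA_i$. So, for all large $i$,
\[
\bbP[\delta(\cA_i;G_i)<\delta]\leq\sum_{s\geq b}s^{Ar_i-\gamma n_i}
\leq\sum_{s\geq2}s^{-2}<1.
\]
This is (3). Finally, (3) implies (1) because $q_{\cG}\geq2$.
\end{proof}

\begin{remark}
If $\delta(\cA_i;G_i)\geq\delta$, then the first
$\lfloor(1-\delta)n_i\rfloor+1$ entries already generate $G_i$. With this value
of $k$, Theorem~\ref{thm:generation} bounds $\log_s m_s(G_i)$ in a
$(\delta,\rho)$-GV family by $(1-\delta)r_i/\rho$ plus a constant independent
of $i$ and $s$. This recovers the estimate behind the upper bound on the GV rate
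in \cite{BL}.
\end{remark}

\section{Maximal Subgroups of Simple Groups}
\label{sec:simple}

It remains to prove Proposition~\ref{prop:simple}. Let $T$ be a nonabelian
finite simple group. For each maximal subgroup $K$ of $T$, fix a minimal normal
subgroup
\[
N=S_1\times\cdots\times S_r\cong S^r
\]
of $K$, where $S$ is simple and possibly abelian. Since $T$ is simple, $K$ is
the normalizer of $N$ in $T$. So $N$ determines $K$. The first lemma will
account for all $K$ whose index is at least a fixed power of $|T|$.

\begin{lemma}[Counting by generators]
\label{lem:crude}
Let $w\geq1$. At most $|T|^5w$ maximal subgroups $K$ satisfy
$(|T|_\ell)^r\leq w$ for some prime $\ell$ dividing $|S|$.
\end{lemma}

\begin{proof}
Choose $u,v$ generating a diagonal copy of $S$ in $N$, and choose $z_i\in S_i$
of order $\ell$. The $\langle u,v\rangle$-conjugates of $z_i$ generate $S_i$, so
$N=\langle u,v,z_1,\ldots,z_r\rangle$. The $z_i$ commute, so they lie in one
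Sylow $\ell$-subgroup $P$ of $T$. There are at most $|T|$ choices for each of
$\ell,r,u,v,P$, and then at most $w$ choices for $(z_1,\ldots,z_r)$.
\end{proof}

The second lemma is needed only for classical groups of large dimension. Call
$a\in\End(V)$ \emph{balanced} if $\dim\ker(a-\lambda)\leq2D/3$ for every
$\lambda\in\bbF_q$.

\begin{lemma}[Balanced matrices]
\label{lem:balanced}
If $T$ is classical and $D$ exceeds an absolute constant, then every balanced
$a\in\End(V)$ has at least $q^{D^2/20}$ conjugates under $T$.
\end{lemma}

\begin{proof}
Take a linearly independent sequence $v_1,av_1,v_2,av_2,\ldots,v_j,av_j$ with
$j$ maximal. Let $U$ be its span and $U'$ a complement. By maximality,
$av\in\bbF_qv+U$ for all $v\in U'$, so $(a-\lambda)U'\subseteq U$ for a single
scalar $\lambda$. Hence $D-2\dim U\leq\dim\ker(a-\lambda)\leq2D/3$, that is,
$j\geq D/12$. Put $m:=\lfloor D/12\rfloor$ and
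\[
\mathbf u=(u_1,\ldots,u_{2m}):=(v_1,av_1,\ldots,v_m,av_m).
\]
For $g\in\Omega$, the tuple $g\mathbf u$ is determined by $gag^{-1}$ and
$gv_1,\ldots,gv_m$. Therefore $|\Omega\mathbf u|\leq|a^T|\,q^{mD}$.

For a lower bound, we build independent tuples $(w_1,\ldots,w_{2m})$ isometric
to $\mathbf u$, one vector at a time. Let $W$ be the span of
$w_1,\ldots,w_{i-1}$. We claim that at least $q^{D-i-1}$ vectors $w_i$ give the
required values of the form. For the zero form there is nothing to check.
Otherwise, the conditions $\beta(w_i,w_h)=\beta(u_i,u_h)$ for $h<i$ define a
coset $C$ of $W^\perp$, of size $q^{D-i+1}$. This settles the symplectic case.

In the other cases we also need $Q(w_i)=Q(u_i)$, where $Q$ is the quadratic form
or $Q(w)=\beta(w,w)$. A largest totally singular subspace meets $W^\perp$ in
dimension at least $D/2-i>\dim W$, so there is a singular vector
$e\in W^\perp\setminus W$. Partition $C$ into $q^{D-i}$ lines $w+\bbF_qe$. The
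affine function $\beta(\cdot,e)$ is constant on each line but not on $C$, so it
is nonzero on at least half of the lines. On such a line $Q$ takes all of its
values, since $Q(w+\lambda e)-Q(w)$ is $\lambda\beta(e,w)$ or its trace. This
proves the claim.

Discarding the $q^{i-1}$ vectors of $W$ leaves at least $q^{D-2m-2}$ choices for
$w_i$. By (F3), $|\Omega\mathbf u|\geq q^{2m(D-2m-2)-2}$. Consequently
$|a^T|\geq q^{m(D-4m-4)-2}=q^{D^2/18-O(D)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
We count the maximal subgroups $K$ of index $s$. As $s\geq2$, finitely many
groups $T$ may be ignored.

\medskip\noindent\emph{Alternating groups.}
Let $T=\Alt(m)$, so that $m\leq s$. An intransitive or imprimitive $K$ is the
stabilizer of a subset or of a partition into equal parts. This gives at most
$2m$ conjugacy classes, each of size $s$.

If $K$ is primitive, then $N$ is transitive. Take a minimal set of factors with
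transitive product, say $S_1,\ldots,S_j$. The orbits of $S_1\cdots S_i$ have a
common length, which by minimality at least doubles at each step $i\leq j$. So
$2^j\leq m$. The product of the other factors centralizes a transitive group and
is therefore semiregular, so $2^{r-j}\leq m$. Thus
$(|T|_\ell)^r\leq2^{mr}\leq m^{2m}$ for every $\ell$. Lemma~\ref{lem:crude}
leaves at most $m^{7m}$ possibilities for $K$, and $m^{7m}\leq s^{O(1)}$ by (F4).

\medskip\noindent\emph{Groups of Lie type.}
Let $T\leq\PGL(V)$ be as in (F2), in characteristic $p$, so that
$q^D\leq s^{O(1)}$. A reducible $K$ is the stabilizer of a subspace. There are
at most $s^{O(1)}$ of these: use (F3) if $T$ is classical, and the bound
$q^{D^2}$ on the number of subspaces if $D\leq248$.

Let $K$ be irreducible. Then $N$ is not a $p$-group, for otherwise the Sylow
$p$-subgroup of its preimage $\widetilde N\leq\GL(V)$ would have a nonzero proper
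$K$-invariant fixed space. Take a prime $\ell\neq p$ dividing $|S|$.
Lemma~\ref{lem:sylow} gives $r\leq2D$ and $(|T|_\ell)^r\leq q^{6D^2}$. By
Lemma~\ref{lem:crude}, there are at most $q^{11D^2}$ irreducible maximal
subgroups. This finishes the proof if $D$ is bounded or if $s\geq q^{D^2/40}$.

\medskip\noindent\emph{Irreducible subgroups of small index.}
We may now assume that $T$ is classical, $D$ is large, $K$ is irreducible, and
$s<q^{D^2/40}$. Lemma~\ref{lem:balanced} then shows that
\begin{equation}
\label{eq:many}
\text{every balanced matrix has more than $q^{4D}$ conjugates under $K$.}
\end{equation}
We apply this three times to show that $N$ is nonabelian simple and absolutely
irreducible. Let $B$ and $B_i$ be the subalgebras of $\End(V)$ spanned by the
preimages of $N$ and $S_i$. They are semisimple by Clifford's theorem.

First, the centre $Z$ of $B$ is $\bbF_q$. Indeed, $Z$ is a $K$-invariant product
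of fields, of dimension at most $D$, so by \eqref{eq:many} it has no balanced
element. The irreducible group $K$ permutes the $t$ primitive idempotents of $Z$
transitively, so they have equal rank. If $t\geq2$, a sum of
$\lfloor t/2\rfloor$ of them would be balanced. So $Z$ is a field, and any
element of $Z\setminus\bbF_q$ would be balanced.

Second, $N$ is nonabelian. Otherwise take a nonscalar $a\in\widetilde N$. Since
$a\notin Z$, some element of $\widetilde N$ conjugates $a$ to $\zeta a$ for a
scalar $\zeta\neq1$. That element carries each eigenspace of $a$ to a different
one, so $a$ is balanced. But $|\widetilde N|\leq q^{3D+1}$ by
Lemma~\ref{lem:sylow}, contradicting \eqref{eq:many}.

Third, $B_1=\End(V)$. As the $S_i$ are perfect, their preimages commute with one
another. The centre of $B_1$ therefore lies in $Z$. So $B_1\cong M_e(\bbF_q)$
with $e\geq2$, and its centralizer is isomorphic to $M_{D/e}(\bbF_q)$. If $e<D$,
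one of these two algebras is isomorphic to $M_f(\bbF_q)$ with
$2\leq f\leq\sqrt D$. It has at most $q^D$ elements and at most $r\leq2D$
conjugates under $K$. It also contains a matrix with no eigenvalue in $\bbF_q$,
again contradicting \eqref{eq:many}. Hence $B_1=\End(V)$. Any further factor
would commute with $B_1$, so $N=S_1$, which we identify with $S$.

\medskip\noindent\emph{Counting the remaining subgroups.}
The derived group $\widetilde S$ of $\widetilde N$ is a perfect, absolutely
irreducible subgroup of $\Omega$, and it is a quotient of the universal cover
$\widehat S$. A matrix centralizing $\widetilde S$ modulo scalars centralizes
$\widetilde S$, and so is scalar. Thus $K/S$ embeds in $\Out(S)$. Since
$\log|T|\leq s^{O(1)}$, (F1) gives
\[
h:=[T:S]\leq s\,|\Out(S)|\leq s^{O(1)}.
\]
There are consequently at most $s^{O(1)}$ possible orders of $S$, and hence at
most $s^{O(1)}$ isomorphism types. Counting commuting pairs gives
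$|S|\cl(S)\leq|T|\cl(T)$, so (F1) and (F2) yield
\[
\cl(\widehat S)\leq O(\log|S|)\,h\cl(T)\leq s^{O(1)}.
\]
This bounds the number of inequivalent absolutely irreducible representations of
$\widehat S$ over $\bbF_q$. The groups $\widetilde S$ therefore lie in at most
$s^{O(1)}$ conjugacy classes of subgroups of $\GL(V)$.

Finally, suppose that $g\in\GL(V)$ conjugates one of these groups to another. The
second group preserves both the form and its image under $g$, so the two forms
are proportional by Schur's lemma. (For quadratic forms in characteristic $2$,
rescale so that the polar forms agree. The difference then vanishes on an
invariant subspace of codimension at most one, hence on $V$.) So $g$ normalizes
$\Omega$ and induces an automorphism of $T$. Each class thus contributes at most
$[\Aut(T):S]=h\,|\Out(T)|\leq s^{O(1)}$ subgroups $S$. Since $S$ determines $K$,
the proof is complete.
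\end{proof}

\end{document}
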